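\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\strat}{{\mathfrak S}}
\newcommand{\Adot}{\mathbf A^\bullet}
\newcommand{\Cdot}{\mathbf C^\bullet}
\newcommand{\Gdot}{\mathbf G^\bullet}
\newcommand{\Kdot}{\mathbf K^\bullet}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Massey's Theorem on\\ Vanishing Cycles and Thom's $a_f$ Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip = 14pt

\maketitle

\begin{abstract}
Massey characterized Thom's $a_f$ condition by Whitney's condition (a) and the vanishing cycles of a constructible complex. We prove his theorem by pushing the complex down to $\C^2$, where it comes down to the fact that a curve meets its tangent line with higher multiplicity than it meets a transverse line.
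\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an open set $\U\subseteq\C^{n+1}$, a closed complex analytic subspace $X\subseteq\U$, and an analytic function $f:\U\to\C$ with zero set $V(f)$. Let $\Adot$ be a bounded, constructible complex of sheaves of $R$-modules on $X$, where $R$ is a regular Noetherian ring of finite Krull dimension. As usual, constructibility includes finite generation of the stalk cohomology.

Thom's $a_f$ condition restricts the limits of tangent spaces to the level sets of $f$. We use its conormal form.

\begin{defn}
Let $W$ and $M$ be complex submanifolds of $\U$, with $M\subseteq V(f)$. The covectors at points of $W$ that annihilate $TW\cap\ker df$ form the {\bf relative conormal space}
$$T^*_{f|W}\U=T^*_W\U+\C\,df.$$
The pair $(W,M)$ satisfies the {\bf $a_f$ condition} if $\big(\overline{T^*_{f|W}\U}\big)_x\subseteq (T^*_M\U)_x$ for every $x\in M$. It satisfies {\bf Whitney's condition (a)} if $\big(\overline{T^*_W\U}\big)_x\subseteq (T^*_M\U)_x$ for every $x\in M$.
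\end{defn}

L\^e and Saito \cite{lesaito} found that cohomology can detect this condition: in a family of isolated hypersurface singularities with constant Milnor number, $a_f$ holds along the parameter axis. Massey \cite{vanaf} extended their result to arbitrary spaces and coefficients as follows. The terminology is recalled in Section~\ref{sec:basic}.

\medskip

\noindent{\bf Main Theorem} (Massey). {\it Let $\W$ be an $\Adot$-partition of $X$, for instance a partition along whose strata $\Adot$ is $\phi$-constructible. Let $M\subseteq X\cap V(f)$ be a complex submanifold of $\U$. The following are equivalent:
\begin{enumerate}
\item $(W,M)$ satisfies the $a_f$ condition for every $\Adot$-visible $W\in\W$;
\item $(W,M)$ satisfies Whitney's condition (a) for every $\Adot$-visible $W\in\W$, and $\phi_f[-1]\Adot$ is $\phi$-constructible along $M$.
\end{enumerate}}

\medskip

The proof in \cite{vanaf} rests on two substantial earlier theorems. One computes the support and the micro-support of $\phi_f[-1]\Adot$, the latter by blowing up the image of $df$ \cite[Theorem 3.4]{singenrich}. The other relates the exceptional divisor to the $a_f$ condition \cite[Proposition 4.3]{pervcohovan}. We use neither, and we need no formula for the micro-support or characteristic cycle of nearby or vanishing cycles. No blow-ups, perverse sheaves, or enriched cycles appear.

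Instead, we use L\^e's method of the discriminant \cite{leattach}. If condition (a) holds and $a_f$ fails, we choose a test function $g$ of degree at most two and push $\Adot$ down by $(g,f)$. The failure of $a_f$ gives the discriminant a branch other than the axis $f=0$, and condition (a) makes every such branch tangent to that axis. Counting intersections with a horizontal line and a vertical line then shows that $\phi_g\phi_f\Adot\neq0$.

Section~\ref{sec:basic} contains the definitions and the general facts that we quote. The proof is in Section~\ref{sec:main}. In Section~\ref{sec:relations} we say which parts of it come from earlier work.

\section{Basic Definitions and Results}\label{sec:basic}

We extend all complexes by zero to $\U$, and we identify a complex covector with its real part. The micro-support \cite{kashsch} of a complex $\Gdot$ is denoted by $SS(\Gdot)$. For an analytic function $h$ and any bounded complex $\Gdot$, put
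$$\Phi_h\Gdot:=\big(R\Gamma_{\{\operatorname{Re}h\geq0\}}\Gdot\big)_{|V(h)}.$$
This functor is local, and it commutes with proper direct images by base change. By the definition of the micro-support, its stalk at $y$ is zero if $d_yh\notin SS(\Gdot)$. For constructible $\Gdot$ it is $\phi_h[-1]\Gdot$. Its stalk cohomology is then that of a small ball modulo the Milnor fiber, and there is a distinguished triangle
$$\Phi_h\Gdot\to\Gdot_{|V(h)}\to\psi_h\Gdot\xrightarrow{[1]}.$$
See \cite[\S8.6 and Exercise VIII.13]{kashsch} or \cite{schurbook}.

The next two definitions are those of \cite{vanaf}.

\begin{defn}
A constructible complex $\Gdot$ is {\bf $\phi$-constructible along} a submanifold $M$ if $\Phi_g\Gdot$ vanishes near $x$ whenever $x\in M$ and $g$ is an analytic germ at $x$ with $g(x)=0$ and $d_xg\notin T^*_M\U$.
\end{defn}

\begin{defn}
A {\bf partition} $\W$ of $X$ is a locally finite decomposition into connected complex submanifolds $W$ such that $\overline W$ and $\overline W-W$ are analytic. It is an {\bf $\Adot$-partition} if $SS(\Adot)\subseteq\bigcup_{W\in\W}\overline{T^*_W\U}$. In that case $W$ is {\bf $\Adot$-visible} if $\overline{T^*_W\U}\subseteq SS(\Adot)$.
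\end{defn}

We quote three general results.

\begin{thm}[\cite{hironaka}, \cite{hms}]\label{thm:strat}
Locally, $\U$ has a Whitney stratification $\strat$ with connected strata such that $\Adot$ is constructible with respect to $\strat$, $V(f)$ is a union of strata, and $(S',S)$ satisfies the $a_f$ condition for all strata $S',S$ with $S\subseteq V(f)$. If $f$ is not constant on a stratum $S$, then $\overline{T^*_{f|S}\U}$ is analytic of pure dimension $n+2$.
\end{thm}

Our arguments are local, so we fix such an $\strat$. The set $T^*_\strat\U:=\bigcup_{S}T^*_S\U$ is closed and analytic, of pure dimension $n+1$. We call $y$ a {\it critical point} of an analytic function $h$ if $d_yh\in T^*_\strat\U$. We call it a {\it Morse point} if, in addition, $d_yh$ is a smooth point of $T^*_\strat\U$ at which the image of $dh$ meets $T^*_\strat\U$ transversely. A Morse point is isolated among the critical points.

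\begin{thm}[\cite{stratmorse}, \cite{schurbook}, {\cite[Theorem 4.13]{micromorse}}]\label{thm:morse}
Each stratum $S$ has a finitely generated graded Morse module $N_S$, isomorphic up to shift to $H^*(\Phi_{h-h(y)}\Adot)_y$ for any $h$ with a Morse point $y\in S$. The micro-support $SS(\Adot)$ is the union of the $\overline{T^*_S\U}$ for which $N_S\neq0$.
\end{thm}

This holds for any constructible complex and any Whitney stratification, with connected strata, adapted to it. In particular, at a Morse point $y$ of $h$,
\begin{equation}\label{eq:morse}
(\Phi_{h-h(y)}\Adot)_y\neq0\quad\Longleftrightarrow\quad d_yh\in SS(\Adot).
\end{equation}

\begin{thm}[{\cite[Propositions 5.4.17 and 8.5.8]{kashsch}}]\label{thm:push}
Let $\pi:Y\to T$ be an analytic map of complex manifolds, and let $\Gdot$ be constructible on $Y$. Let $\rho:Y\to[0,\epsilon)$ be real analytic, with $\pi$ proper on $Y_r:=\{\rho\leq r\}$ for all $r<\epsilon$. Suppose that $0<s<\epsilon$ and that
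$$d_y\rho\notin SS(\Gdot)_y+\pi^*\big(T^*_{\pi(y)}T\big)\quad\text{whenever }\rho(y)\geq s.$$
Then, for $s\leq r<\epsilon$, the complex $\Kdot_r:=R\pi_*(\Gdot_{|Y_r})$ is constructible, and restriction $\Kdot_r\to\Kdot_s$ is an isomorphism. Each covector in $SS(\Kdot_r)_p$ pulls back to an element of $SS(\Gdot)$ at some point of $Y_r\cap\pi^{-1}(p)$.
\end{thm}

We also use the elementary fact that, if the micro-support of a complex consists of covectors pulled back by a submersion, then the complex is locally a pull-back by that submersion \cite[Proposition 5.4.5]{kashsch}.

\begin{rem}\label{rem:part}
If $\Adot$ is $\phi$-constructible along every stratum of a partition $\W$, then $\W$ is an $\Adot$-partition. Indeed, let $(y,\xi)\in SS(\Adot)$ be a smooth point of $T^*_\strat\U$. A function $h$ with $h(y)=0$, $d_yh=\xi$, and generic Hessian has a Morse point at $y$. By \eqref{eq:morse}, $(\Phi_h\Adot)_y\ne0$, so $\xi$ is conormal to the stratum of $\W$ through $y$. Such points $(y,\xi)$ are dense in $SS(\Adot)$.
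\end{rem}

Now define the closed, $\C$-conic set
$$Z:=\overline{SS(\Adot)+\C\,df}\ \subseteq\ T^*\U.$$
Let $\W$ be an $\Adot$-partition. Each irreducible component of $SS(\Adot)$ has dimension $n+1$, so it equals some $\overline{T^*_W\U}$. Hence
\begin{equation}\label{eq:union}
SS(\Adot)=\bigcup_{W\text{ visible}}\overline{T^*_W\U}
\qquad\text{and}\qquad
Z=\bigcup_{W\text{ visible}}\overline{T^*_{f|W}\U}.
\end{equation}
The same formulas hold for $\strat$. Thus $Z$ is analytic, and
\begin{equation}\label{eq:af}
Z_y\subseteq(T^*_S\U)_y\quad\text{whenever } y\in S\in\strat\text{ and }S\subseteq V(f).
\end{equation}

Finally, we recall the additivity of vanishing cycles in one variable.

\begin{lem}\label{lem:disk}
Let $\Gdot$ be constructible near a closed disk $D\subseteq\C$, and locally constant off a finite subset $P$ of its interior. For any interior point $q$,
$$\hyp^*(D,q;\Gdot)\cong\bigoplus_{p\in P-\{q\}}H^*(\Phi_{z-p}\Gdot)_p.$$
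\end{lem}

\begin{proof}
Join $q$ to the points of $P-\{q\}$ by arcs in the interior that meet only at $q$. The complement in $D$ of the resulting tree is a half-open annulus on which $\Gdot$ is locally constant, so it has no compactly supported cohomology. The left side is therefore the direct sum of the modules $\hyp^*_c((q,p];\Gdot)$. Each of these is the cohomology of the fiber of the map from the stalk at $p$ to a nearby stalk, which is $H^*(\Phi_{z-p}\Gdot)_p$.
\end{proof}

\section{Main Theorems}\label{sec:main}

We begin in the plane. Let $(u,v)$ be coordinates on $\C^2$, and let $L:=V(v)$.

\begin{lem}\label{lem:plane}
Let $\Kdot$ be constructible near $\0\in\C^2$, with $SS(\Kdot)_\0\subseteq\C\,dv$. If $(\Phi_u\Phi_v\Kdot)_\0=0$, then $\Kdot$ is locally constant off $L$ near $\0$.
\end{lem}

\begin{proof}
Let $\Delta_1,\dots,\Delta_m$ be the irreducible curve germs at $\0$, other than $L$, whose conormal spaces lie in $SS(\Kdot)$. We must show that $m=0$. Since $SS(\Kdot)$ is closed and $SS(\Kdot)_\0\subseteq\C\,dv$, each $\Delta_i$ is tangent to $L$. Hence
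$$a_i:=\big(\Delta_i\cdot V(v)\big)_\0\ >\ b_i:=\big(\Delta_i\cdot V(u)\big)_\0.$$
Near a point of $\Delta_i-\{\0\}$, the complex $\Kdot$ is a pull-back by a defining function of $\Delta_i$. So its restriction to any transverse line through that point has, as its vanishing cycles there, the Morse module $N_i\neq0$ of $\Delta_i-\{\0\}$.

Take a small closed ball $B$ about $\0$, and $0<|\alpha|\ll|\delta|\ll\operatorname{radius}(B)$. Put
$$H:=B\cap V(v-\alpha),\qquad E:=B\cap V(u-\delta),\qquad q:=(\delta,\alpha),\qquad q_0:=(\delta,0).$$
The disk $H$ misses $L$, and it meets $\Delta_i$ transversely in $a_i$ points, none of which is $q$. The disk $E$ meets $L$ only at $q_0$, and it meets $\Delta_i$ transversely in $b_i$ points.

Near each point of $L-\{\0\}$, the complex $\Kdot$ is a pull-back by $v$. So $\psi_v$ commutes with restriction to $B$ and to $E$, on both of which $v$ is proper. Together with Lemma~\ref{lem:disk}, this gives
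$$H^*(\Phi_u\psi_v\Kdot)_\0\cong\hyp^*(B\cap L,q_0;\psi_v\Kdot)\cong\hyp^*(H,q;\Kdot)\cong\bigoplus_iN_i^{a_i}.$$
Next, both $B$ and $B\cap L$ have the cohomology of the stalk at $\0$. Also $\hyp^*(B,E;\Kdot)\cong H^*(\Phi_u\Kdot)_\0=0$, because $du\notin SS(\Kdot)_\0$. Therefore
$$H^*\big(\Phi_u(\Kdot_{|L})\big)_\0\cong\hyp^*(B,q_0;\Kdot)\cong\hyp^*(E,q_0;\Kdot)\cong\bigoplus_iN_i^{b_i}.$$

Apply $\Phi_u$ to the triangle $\Phi_v\Kdot\to\Kdot_{|L}\to\psi_v\Kdot$. By hypothesis, the two modules just computed are isomorphic. Thus $N:=\bigoplus_iN_i^{b_i}$ satisfies $N\cong N\oplus\bigoplus_iN_i^{a_i-b_i}$. A surjective endomorphism of a Noetherian module is injective, so the last summand is zero. As $a_i>b_i$ and $N_i\ne0$, we get $m=0$.
\end{proof}

The next lemma carries the problem to the plane. For an analytic function $g$, define the polar set
$$\Gamma_g:=\{y\ |\ d_yg\in Z\},$$
which is analytic. Given a point $x$, let $\rho(y):=|y-x|^2$ and $B_r:=\{\rho\leq r\}$. Let $\Adot_r$ be the restriction of $\Adot$ to $B_r$, extended by zero.

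\begin{lem}\label{lem:down}
Let $x\in V(f,g)$, and suppose that $\Gamma_g\cap V(f)\subseteq\{x\}$ near $x$. Let $\pi:=(g,f)$. For all small $r>0$, the complex $\Kdot_r:=R\pi_*\Adot_r$ is constructible near $\0\in\C^2$ and has the following properties.
\begin{enumerate}
\item[(i)] If $p$ is near $\0$ and $a\,du+b\,dv\in SS(\Kdot_r)_p$, then $a\,d_yg+b\,d_yf\in SS(\Adot)$ for some $y\in B_r\cap\pi^{-1}(p)$. If $a\neq0$, this $y$ lies in $\Gamma_g$.
\item[(ii)] $H^*(\Phi_u\Phi_v\Kdot_r)_\0\cong H^*(\Phi_g\Phi_f\Adot)_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $x$, partition $V(f,g)$ into finitely many pieces, each contained in a stratum of $\strat$. Choose $\epsilon>0$ so that, in $B_\epsilon-\{x\}$, the set $\Gamma_g\cap V(f)$ is empty and $d\rho$ is nowhere conormal to a piece. The latter is possible by the curve selection lemma. We claim that each $y\in V(f,g)\cap B_\epsilon-\{x\}$ satisfies
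\begin{equation}\label{eq:nonchar}
\lambda\,d_y\rho+c\,d_yg\notin Z\quad\text{for all non-zero }(\lambda,c)\in\R\times\C.
\end{equation}
Indeed, $d_yg$ and, by \eqref{eq:af}, all elements of $Z_y$ are conormal to the piece through $y$. So a covector $\lambda\,d_y\rho+c\,d_yg$ in $Z$ has $\lambda=0$, and then $c=0$ because $y\notin\Gamma_g$.

Since $Z$ is closed and conic, \eqref{eq:nonchar} is an open condition on $y$. Let $0<s<\epsilon$. By compactness, there is an open neighborhood $T$ of $\0$ such that \eqref{eq:nonchar} holds on $\pi^{-1}(T)\cap\{s\leq\rho\leq\epsilon\}$. As $Z\supseteq SS(\Adot)+\C\,df$, Theorem~\ref{thm:push} applies to $Y:=\pi^{-1}(T)\cap\{\rho<\epsilon\}$. It gives constructibility and (i). It also shows that $\Kdot_r\to\Kdot_s$ is an isomorphism near $\0$ whenever $0<s<r<\epsilon$.

For (ii), put $\Cdot:=\Phi_g\Phi_f\Adot$ and $\Cdot_r:=\Phi_g\Phi_f\Adot_r$. The complex $\Cdot_r$ is supported in $B_r$ and agrees with $\Cdot$ on its interior. By proper base change,
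$$\hyp^*(B_r;\Cdot_r)\cong H^*(\Phi_u\Phi_v\Kdot_r)_\0,$$
so these modules form a constant direct system as $r\to0$. For $s<r$, the restriction maps
$$\hyp^*(B_r;\Cdot)\to\hyp^*(B_r;\Cdot_r)\to\hyp^*(B_s;\Cdot)\to\hyp^*(B_s;\Cdot_s)$$
show that this system has the same limit as the system $\hyp^*(B_r;\Cdot)$. That limit is $H^*(\Cdot)_x$.
\end{proof}

Our test functions come from Sard's theorem.

\begin{lem}\label{lem:sard}
Given $x\in\U$ and $\eta\in T^*_x\U$, there is a polynomial $g$ of degree at most two, with $g(x)=0$ and $d_xg=\eta$, such that for almost every $t\in\C$ all critical points of $g-tf$ other than $x$ are Morse points.
\end{lem}

\begin{proof}
Take $x$ as the origin, and let $g_Q:=\eta+Q$, where $Q$ is a quadratic form. For $y\neq x$, the map $Q\mapsto d_yQ$ is onto. So $(y,t,Q)\mapsto d_y(g_Q-tf)\in T^*\U$ is a submersion where $y\neq x$. By parametric transversality, for almost every $(t,Q)$ the image of $d(g_Q-tf)$ over $\U-\{x\}$ is transverse to the smooth part of $T^*_\strat\U$ and misses the singular part, which has dimension at most $n$. Now apply Fubini's theorem.
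\end{proof}

We can now prove a pointwise form of the Main Theorem.

\begin{thm}\label{thm:point}
Let $x\in V(f)$ and $\eta\in T^*_x\U$.
\begin{enumerate}
\item If $\eta\notin Z_x$, then $\Phi_g\Phi_f\Adot$ vanishes near $x$ for every analytic germ $g$ with $g(x)=0$ and $d_xg=\eta$.
\item If $\eta\in Z_x$ and $\eta\notin SS(\Adot)_x+\C\,d_xf$, then $(\Phi_g\Phi_f\Adot)_x\neq0$ for some polynomial $g$ of degree at most two with $g(x)=0$ and $d_xg=\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
{\it Item 1.} The set $\Gamma_g$ misses a neighborhood of $x$. Apply Lemma~\ref{lem:down} at any point of $V(f,g)$ in this neighborhood. By (i), $SS(\Kdot_r)$ consists of multiples of $dv$ near $\0$, so $\Kdot_r$ is a pull-back by $v$ there. Then $\Phi_v\Kdot_r$ is constant on $L$ near $\0$, and $(\Phi_u\Phi_v\Kdot_r)_\0=0$. The claim follows from (ii).

\smallskip

{\it Item 2.} Take $g$ from Lemma~\ref{lem:sard}, and call $t$ {\it good} if the conclusion of that lemma holds for it. By \eqref{eq:af}, every point of $\Gamma_g\cap V(f)$ is a critical point of $g-tf$ for all $t$. Taking $t$ good, we see that the analytic set $\Gamma_g\cap V(f)$ is countable, hence discrete. So Lemma~\ref{lem:down} applies; write $\Kdot:=\Kdot_r$ for a small $r$.

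If $du+b\,dv\in SS(\Kdot)_\0$, then the point $y$ in (i) must be $x$, and $\eta+b\,d_xf\in SS(\Adot)$. This is excluded, so $SS(\Kdot)_\0\subseteq\C\,dv$. By Lemma~\ref{lem:plane} and (ii), it remains to find points off $L$, arbitrarily near $\0$, at which $\Kdot$ is not locally constant.

The covector $\eta$ lies in $\overline{T^*_{f|S}\U}$ for some visible stratum $S$, and $f$ is not constant on $S$ because $\eta\notin SS(\Adot)$. This set has pure dimension $n+2$, while the image of $dg$ is a manifold of codimension $n+1$. Hence $\Gamma_g$ contains an irreducible curve germ $\gamma$ at $x$, and $\gamma\cap V(f)=\{x\}$. After shrinking, $\gamma-\{x\}$ is smooth and connected, it lies in one stratum, and $d(f_{|\gamma})$ has no zeros on it.

Let $y\in\gamma-\{x\}$. The elements of $SS(\Adot)_y$ annihilate $T_y\gamma$, so $d_yf\notin SS(\Adot)$. Consequently, if $\xi_k\in SS(\Adot)_{y_k}$ and $\xi_k+t_kd_{y_k}f$ converges to a covector at $y$, then the $t_k$ are bounded; otherwise $-\xi_k/t_k$ would accumulate at $d_yf$. Thus $Z_y=SS(\Adot)_y+\C\,d_yf$, and
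$$d_yg-t(y)\,d_yf\in SS(\Adot)$$
for some $t(y)\in\C$. Restricting to $T_y\gamma$ gives $t=d(g_{|\gamma})/d(f_{|\gamma})$, so $t$ is analytic on $\gamma-\{x\}$. It is not constant, since otherwise letting $y\to x$ would put $\eta$ in $SS(\Adot)_x+\C\,d_xf$. By the open mapping theorem, $t(y)$ is good for points $y\in\gamma-\{x\}$ arbitrarily near $x$.

Fix such a $y$ in the interior of $B_r$, and let $p:=\pi(y)\notin L$. Let $\ell$ be the affine function $u-t(y)v+c$ that vanishes at $p$, and let $h:=\ell\circ\pi$. Then $y$ is a Morse point of $h$, and $d_yh\in SS(\Adot)$. By \eqref{eq:morse}, $y$ is an isolated point of the support of $\Phi_h\Adot_r$. Its non-zero stalk there is therefore a direct summand of
$$\hyp^*\big(\pi^{-1}(p);\Phi_h\Adot_r\big)\cong H^*(\Phi_\ell\Kdot)_p.$$
Since $d\ell\neq0$, the complex $\Kdot$ is not locally constant at $p$.
\end{proof}

\medskip

\noindent{\bf Proof of the Main Theorem.} Remark~\ref{rem:part} shows that a partition along whose strata $\Adot$ is $\phi$-constructible is an $\Adot$-partition. By \eqref{eq:union}, the $a_f$ condition holds for all visible strata exactly when $Z_x\subseteq T^*_M\U$ for all $x\in M$. Likewise, condition (a) holds for all visible strata exactly when $SS(\Adot)_x\subseteq T^*_M\U$ for all $x\in M$.

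Assume the $a_f$ condition. Condition (a) follows from $SS(\Adot)\subseteq Z$. If $x\in M$, $g(x)=0$, and $d_xg\notin T^*_M\U$, then $d_xg\notin Z$. So $\Phi_g\Phi_f\Adot$ vanishes near $x$, by Item 1 of Theorem~\ref{thm:point}.

Conversely, assume condition (a), and suppose that some $\eta\in Z_x$, with $x\in M$, is not in $T^*_M\U$. Since $f$ vanishes on $M$, we have $SS(\Adot)_x+\C\,d_xf\subseteq T^*_M\U$. Item 2 of Theorem~\ref{thm:point} then gives a function $g$ with $g(x)=0$, $d_xg=\eta$, and $(\Phi_g\Phi_f\Adot)_x\neq0$. So $\phi_f[-1]\Adot$ is not $\phi$-constructible along $M$. \hfill$\Box$

\section{Relations with the Work of L\^e, Teissier, and Massey}\label{sec:relations}

The use of the polar curve and the discriminant of $(g,f)$ goes back to L\^e \cite{leattach} and Teissier \cite{teissier}. So does the comparison of the intersection numbers of the polar curve with $V(f)$ and with $V(g)$. The critical points of $g-tf$ for large $t$ are also studied by Maxim, Rodriguez, and Wang \cite{mrw}, who count them using Ginsburg's formulas for characteristic cycles \cite{ginsburg}.

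The closest work is in two papers of Massey that followed \cite{vanaf}. In \cite{enrichpolar} he constructs a discriminant in the derived category and computes the relative cohomology of Milnor fibers from it. Lemma~\ref{lem:down} is a version of that construction, and the two direct sums in Lemma~\ref{lem:plane} are instances of his formulas. Cancellation for Noetherian modules also appears in his theory of enriched cycles. His applications to the $a_f$ condition in \cite{enrichpolar} invoke \cite{vanaf} and the blow-up criterion of \cite{pervcohovan}.

In \cite{vanvan} Massey pushes down to the plane to obtain a general formula for the stalks of $\phi_g\phi_f\Adot$, which implies Lemma~\ref{lem:plane}. The computation in the plane is there deduced from formulas for characteristic cycles, such as those of \cite{ginsburg} and \cite{bmm}, by means of perverse cohomology or enriched cycles.

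Our contribution is a direct route to the Main Theorem, and it depends on two observations. First, condition (a) is available in the difficult implication, and it forces $(\Phi_u\Kdot)_\0=0$. This reduces the computation in the plane to two applications of Lemma~\ref{lem:disk}. Second, a generic quadratic term makes the polar curve pass through Morse points without changing the prescribed covector $\eta$. The only non-vanishing result we then need is \eqref{eq:morse}, which expresses what it means for a stratum to be visible. The argument does not compute the whole micro-support of $\phi_f[-1]\Adot$, as \cite{singenrich} does, and the Main Theorem does not require it.

\end{document}
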